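\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bh{\mathbf{h}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\dd{\,{\rm d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Uniquely solvable string kernel representations in elastostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct string kernels for the traction problem of linear elastostatics whose boundary integral equations are of the second kind, uniquely solvable, and well conditioned uniformly in the string length and in the Lam\'e parameter $\lambda$, including $\lambda=\infty$. This holds on every domain with compact $C^1$ boundary in $\R^d$, $d\ge2$, once the strings are short enough. On $C^{1,1}$ domains, a fraction of the local feature size depending only on $d$ is short enough. We also prove that the original string kernel equation of Hoskins, Lindsay and Rachh has a spurious nullspace on every three-dimensional domain with a cavity, and on some solid tori.
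\end{abstract}
\maketitle

\section{Introduction}

This paper concerns integral equations for the traction problem
\begin{align}
Lu:=(\lambda+\mu)\nabla\dv u+\mu\Delta u&=0\quad\text{in }\Omega,\label{eq:pde}\\
\cT u:=n\cdot\sigma[u]&=f\quad\text{on }\Gamma=\partial\Omega.\label{eq:bc}
\end{align}
Here $\Omega\subset\R^d$ is a bounded or unbounded domain with compact boundary, $n$ is its outward normal, and $\sigma[u]=\lambda(\dv u)I+\mu(\nabla u+\nabla u^T)$. We rescale so that $\mu=1$, and we write
$$\alpha=\frac{\lambda+\mu}{\lambda+2\mu},\qquad \beta=\frac{1-\alpha}{\alpha},\qquad \alpha_*=\max\Big\{\frac14,\frac{d-2}{2d-2}\Big\}.$$
We assume $\alpha_*<\alpha\le1$, which makes the elastic energy positive. In two and three dimensions $\alpha_*=1/4$. The value $\alpha=1$ is the incompressible limit, where (\ref{eq:pde}) is read as the Stokes system.

The single layer potential of Kelvin's fundamental solution reduces (\ref{eq:pde}--\ref{eq:bc}) to a singular integral equation. Its solvability is well understood, even on Lipschitz domains \cite{DKV}, but its operator is not a compact perturbation of the identity. That operator is polynomially compact \cite{AKM,KK}, so a second-kind equation can be reached by composing singular integrals. In the plane there are also the Sherman--Lauricella equations \cite{Mus}, which rest on complex variables.

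A second-kind equation with an explicit kernel can be obtained from the Boussinesq--Cerruti solutions for a half-space, which are singular along a normal half-line. This idea goes back to the antenna potentials of Weyl \cite{Weyl}; see also \cite[Chapter I]{Kup}, and \cite{Lop} for general elliptic problems. The work closest to ours is that of Hoskins, Lindsay and Rachh \cite{HLR}, who cut the half-line down to a segment, or \emph{string}. Their main result \cite[Theorem 3.4]{HLR} is that, for $C^\infty$ boundaries and $d=2,3$, the resulting equation is of the second kind. They do not prove that it is solvable. It is stated without proof in \cite[Remark 2]{HLR} that its nullspace has the dimension of the space of rigid motions, and their result on the incompressible limit in three dimensions assumes that the limiting equation is invertible. They also observe numerically that the condition number diverges as the strings shrink, and they leave the choice of string length in three dimensions open.

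The difficulty is that the truncation in \cite{HLR} cancels the point force along with the half-line. We keep the point force and truncate only a harmonic, divergence-free correction to it. We call the result an \emph{anchored} string kernel. In its simplest three-dimensional form it is the kernel of \cite{HLR} plus one force and one force dipole at the tip of the string.

Our main result is Theorem \ref{thm:main}. It shows that the anchored equation is of the second kind on every $C^1$ domain, in every dimension. After the standard correction for rigid motions, the equation is uniquely solvable for all sufficiently short strings. Its condition number in $L^2$ is bounded by one constant as the string length tends to zero and as $\lambda\to\infty$, and there is no restriction on the topology of $\Omega$. For $C^{1,1}$ boundaries and a cubic taper of the strings, ``sufficiently short'' means at most $\eps_0$ times the local feature size, where $\eps_0$ depends only on $d$. When longer strings are scaled by a common factor, at most finitely many factors are exceptional. We also show that some change of kernel is necessary. The nullspace statement of \cite{HLR} fails on every three-dimensional domain with a cavity, and it can fail when the boundary is connected. Moreover, no correction of fixed rank keeps that equation well conditioned for short strings.

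Section \ref{sec:kernels} defines the kernels and analyzes their layer potentials. Section \ref{sec:rep} derives the integral equation and proves the main theorem. Section \ref{sec:null} contains the results on the original equation.

\section{Kelvin solutions and string kernels}\label{sec:kernels}

\subsection{Notation, definitions, and basic properties}
Throughout, $\Omega$ is connected and lies on one side of its compact $C^1$ boundary $\Gamma$. We put $E=\R^d\setminus\overline\Omega$. The bounded components $E_1,\dots,E_m$ of $E$ are the \emph{cavities}, and we fix a point $z_j$ in each. Let $\cR$ be the space of rigid motions if $\Omega$ is bounded, and $\cR=\{0\}$ otherwise. We write $L^2=L^2(\Gamma;\R^d)$, with inner product $\langle\cdot,\cdot\rangle$, and $\Pi$ for the orthogonal projection onto $\cR$. Repeated coordinate indices are summed, and $\partial_v=v\cdot\nabla$.

Let $N(r)$ be the radial fundamental solution of $-\Delta$. Kelvin's matrix is
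$$G_{ij}(r)=N\delta_{ij}-\frac\alpha2\,\partial_i(r_jN).$$
It is even and symmetric, and $LG=-\delta I$. With $e_1,\dots,e_d$ the coordinate vectors,
\begin{equation}\label{eq:divcurl}
\partial_kG\,e_k=(1-\alpha)\nabla N,\qquad \partial_iG\,e_j-\partial_jG\,e_i=e_j\partial_iN-e_i\partial_jN .
\end{equation}
For $a\in\R^d$, differentiation gives $\sigma[Ga]=\alpha T^Sa+(1-\alpha)T^0a$, where
$$(T^Sa)_{ij}=-\frac{d\,r_ir_j\,(r\cdot a)}{|\mathbb S^{d-1}|\,|r|^{d+2}},\qquad (T^0a)_{ij}=a_j\partial_iN+a_i\partial_jN-\delta_{ij}\partial_aN .$$
The tensor $T^S$ is the stress of the Stokeslet, pressure included.

For $v\in\R^d$ define a matrix $H(r;v)$ by
$$H(r;v)a=a\,\partial_v^2N-v\,\partial_v\partial_aN+\tfrac12|v|^2\nabla\partial_aN .$$
Its columns are harmonic and divergence free for $r\neq0$. They therefore solve (\ref{eq:pde}) for every $\lambda$, and their stress does not depend on $\lambda$. A \emph{profile} is a measurable function $\omega$ on $[0,1]$ with $0\le\omega(t)\le t$ and $\omega(t)=t+O(t^2)$. The two examples of interest are the \emph{linear} profile $t$ and the \emph{cubic} profile $t(1-t)^3$. The anchored string kernel is
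\begin{equation}\label{eq:K}
K(r;v)=\frac2\alpha G(r)-2\beta\int_0^1\omega(t)H(r-tv;v)\dd t .
\end{equation}
It solves (\ref{eq:pde}) off the segment from $0$ to $v$. Its stress is $\sigma[K]=2T^S+2\beta U$, where
$$U(r;v)=T^0(r)-\int_0^1\omega(t)\,\sigma[H](r-tv;v)\dd t .$$
The next lemma shows that the string removes the strong singularity of $T^0$ from the traction in the direction $v$.

\begin{lemma}\label{lem:cancel}
Let $r$ lie off the segment from $0$ to $v$, and put $\psi(t)=v\cdot T^0(r-tv)$. Then
$$v\cdot U(r;v)=\psi(0)-\int_0^1\omega\,\psi''\dd t=\psi(1)-\psi'(1)+\int_0^1(t-\omega)\,\psi''\dd t .$$
\end{lemma}
\begin{proof}
We have
$$\sigma_{ij}[Ha]=\partial_v^2(a_j\partial_i+a_i\partial_j)N-(v_j\partial_i+v_i\partial_j)\partial_v\partial_aN+|v|^2\partial_i\partial_j\partial_aN .$$
On contracting with $v_i$, the two terms containing $|v|^2$ cancel, and what remains is $\partial_v^2(v\cdot T^0a)_j$. This proves the first equality. The second is an integration by parts.
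\end{proof}

For $d=3$, the formulas in \cite[Lemma 3.2 and Corollary 3.2.1]{HLR} show that the kernel of that paper is, in the present notation,
\begin{equation}\label{eq:KB}
K^B(r;v)=\int_0^1t\Big[\frac2\alpha\partial_v^2G-2\beta H(\cdot\,;v)\Big](r-tv)\dd t=K(r;v)-\frac2\alpha(G+\partial_vG)(r-v),
\end{equation}
where $K$ has the linear profile. The device of integrating two derivatives along the string is theirs. For $d=2$ their kernel has stress $2T^S(r)-2T^S(r-v)$.

A continuous function $h:\Gamma\to(0,\infty)$ is \emph{admissible} if $y+\varsigma n(y)\in E$ for all $y\in\Gamma$ and $0<\varsigma\le h(y)$. Small constants are admissible. We fix an admissible $h$ and put $\bh=hn$. Since $\Gamma$ is $C^1$ and compact, there are $c,s_0>0$ such that $\dist(y+\varsigma n(y),\Omega)\ge c\varsigma$ for $0\le\varsigma\le h(y)+s_0$, and $\dist(x-sn(x),E)\ge cs$ for $0\le s\le s_0$. For $x,y\in\Gamma$ and such $s,\varsigma$, the triangle inequality gives, with a smaller $c$,
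\begin{equation}\label{eq:dist}
|x-sn(x)-y-\varsigma n(y)|\ge c\,(|x-y|+s+\varsigma).
\end{equation}
When $s=0$ the same bound holds for all $x\in\overline\Omega$.

\subsection{Layer potentials}
For $\rho,g\in L^2$ define the single and double layer potentials by
$$\cS\rho(x)=\int_\Gamma G(x-y)\rho(y)\dd S(y),\qquad a\cdot\cD g(z)=\langle g,\cT[G(\cdot-z)a]\rangle .$$
We use the following known facts.

\begin{theorem}[\cite{DKV,FKV,FJR,HMT,McL}]\label{thm:classical}
The traces of $\cS\rho$ from the two sides of $\Gamma$ agree. Its gradient and stress have nontangential limits and nontangential maximal functions in $L^2(\Gamma)$, Green's identities hold on both sides, and the traction from $\Omega$ minus the traction from $E$ equals $\rho$. The potential $\cD g$ has nontangential limits and maximal function in $L^2(\Gamma)$, and its limit from $E$ is the adjoint of the operator $\cT\cS$ taken from $\Omega$. If $\alpha<1$ and $g\in H^{1/2}(\Gamma)$, then $\cD g$ is in $H^1$ of bounded subsets of $E$. Finally, let $A^S$ denote $2\cT\cS$ for $\alpha=1$. Then $A^S-I$ is compact on $L^2$.
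\end{theorem}

The kernel $U$ is not odd, so we treat it by a commutator expansion in the manner of Calder\'on. The estimate we need is due to Christ and Journ\'e \cite{CJ}; see also \cite[Section 1.1]{SSS}. For a kernel $\kappa$ on $\R^{d-1}$ put
$$\|\kappa\|_{CZ}=\|\hat\kappa\|_\infty+\sup|z|^{d-1}|\kappa(z)|+\sup|z|^d|\nabla\kappa(z)| .$$
Then for $a_1,\dots,a_j\in L^\infty$ the operator with kernel
\begin{equation}\label{eq:CJ}
\kappa(x'-y')\prod_{l=1}^j\int_0^1a_l\big(y'+t(x'-y')\big)\dd t
\end{equation}
has norm at most $C(1+j)^3\|\kappa\|_{CZ}\prod_l\|a_l\|_\infty$ on $L^2(\R^{d-1})$.

\begin{lemma}\label{lem:comm}
There are $\eta_0,C>0$, depending only on $d$, with the following property. Let $\eta\le\eta_0$ and $s>0$. Let $\varphi\in C^1(\R^{d-1})$ and measurable $a,a',b:\R^{d-1}\to\R^d$ satisfy $|\nabla\varphi|,|a|,|a'|,|b|\le\eta$. Let $\varpi$ be a compactly supported function with $|\varpi(\varsigma)|\le\varsigma$. Put
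$$X_\varsigma=(x'-y',-s-\varsigma),\qquad Y_\varsigma=(\varphi(x')-\varphi(y'))e_d-sa(x')-sa'(y')-\varsigma b(y').$$
Then the operators with kernels
$$\partial^\nu N(X_0+Y_0)\quad(|\nu|=1),\qquad\int_0^\infty\varpi(\varsigma)\,\partial^\nu N(X_\varsigma+Y_\varsigma)\dd\varsigma\quad(|\nu|=3)$$
have norm at most $C$ on $L^2(\R^{d-1})$, and they differ by at most $C\eta$ in norm from the operators obtained by deleting $Y$.
\end{lemma}
\begin{proof}
Consider the second kernel. We have $|Y_\varsigma|\le3\eta|X_\varsigma|$ and
$$|\partial^{\nu'}N(X)|\le C^{|\nu'|}|\nu'|!\,|X|^{2-d-|\nu'|}\qquad(|\nu'|\ge1),$$
so we may expand in powers of $Y_\varsigma$. Write $z=x'-y'$ and $\varphi(x')-\varphi(y')=z_l\int_0^1\partial_l\varphi(y'+tz)\dd t$. The term of order $j$ is then a sum of at most $(4d)^j$ kernels of the form (\ref{eq:CJ}), each multiplied by a bounded function of $x'$ and one of $y'$. In each of them the product of all the sup norms is at most $\eta^j$, and
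$$\kappa(z)=\frac1{j!}\int_0^\infty\varpi(\varsigma)\,z^{\iota}s^{j_1}\varsigma^{j_2}\,\partial^{\nu'}N(z,-s-\varsigma)\dd\varsigma,\qquad|\iota|+j_1+j_2=j,\quad|\nu'|=j+3 .$$
We claim that $\|\kappa\|_{CZ}\le C^{j+1}$. The two pointwise bounds follow from the bound on $\partial^{\nu'}N$, because $\int_0^\infty\varsigma(|z|+\varsigma)^{-d-1}\dd\varsigma=C|z|^{1-d}$, and similarly with $d+1$ in place of $d$.

For the Fourier bound put $\bar s=s+\varsigma$. The transform of $\partial^{\nu'}N(\cdot,-\bar s)$ is
$$(i\xi,|\xi|)^{\nu'}e^{-\bar s|\xi|}/(2|\xi|).$$
This function extends holomorphically to a polydisc of radius $c|\xi|$ about $\xi$, where it is bounded by $C^{j+1}|\xi|^{j+2}e^{-\bar s|\xi|/2}$. Multiplication by $z^\iota$ acts as $(i\partial_\xi)^\iota$. We apply Cauchy's estimate and use
$$(\bar s|\xi|)^{j-|\iota|}e^{-\bar s|\xi|/4}\le4^j(j-|\iota|)!,\qquad\iota!\,(j-|\iota|)!\le j!\,.$$
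This gives $|\hat\kappa(\xi)|\le C^{j+1}\int_0^\infty\varsigma|\xi|^2e^{-\varsigma|\xi|/4}\dd\varsigma=16C^{j+1}$, which proves the claim.

The term of order $j$ thus has norm at most $C(1+j)^3(C\eta)^j$, and summing over $j$ proves both assertions. For the first kernel the same argument applies with $\varsigma=0$, $|\nu'|=j+1$ and no integral.
\end{proof}

We now pass to $\Gamma$. To follow all string lengths at once, we use the strings $\tau\bh$ with $0\le\tau\le1$. For $s,s'\in[0,s_0]$, not both zero, let $\cE_\tau^{s,s'}$ be the operator on $L^2$ with kernel
\begin{equation}\label{eq:Ekernel}
2\,n(x)\cdot U\big(x-sn(x)-y-s'n(y);\tau\bh(y)\big).
\end{equation}
The parameter $s$ moves the target into $\Omega$, and $s'$ moves the source into $E$.

\begin{theorem}\label{thm:local}
As $(s,s')\to0$, the operators $\cE_\tau^{s,s'}$ converge strongly to an operator $\cE_\tau$. The family $\cE_\tau$, $0\le\tau\le1$, is bounded and strongly continuous, and $\cE_\tau$ is compact for $\tau>0$. Moreover, for every $\eta>0$ we can write
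$$\cE_\tau=\cM_\tau+\cW_\tau+\cZ_\tau\qquad(0\le\tau\le1),$$
where $\cM_\tau\ge0$, $\cW_\tau$ is compact and norm continuous in $\tau$, and $\|\cZ_\tau\|\le\eta$.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma$ is a plane with normal $e_d$, and that all strings equal $\ell e_d$. For $r_d<0$, the Fourier transform of $2\nabla N$ in the first $d-1$ variables is $(i\xi/|\xi|+e_d)e^{r_d|\xi|}$. By the first formula in Lemma \ref{lem:cancel}, (\ref{eq:Ekernel}) is therefore the Fourier multiplier
\begin{equation}\label{eq:symbol}
e^{-(s+s')|\xi|}\,\theta(\ell|\xi|)\,(I+J(\xi)),
\end{equation}
where
$$\theta(x)=1-x^2\int_0^1\omega(t)e^{-tx}\dd t,\qquad J(\xi)=\frac{i}{|\xi|}(\xi e_d^T-e_d\xi^T).$$
The matrix $J$ is Hermitian with spectrum in $\{0,\pm1\}$. By the definition of a profile, $0\le\theta\le1$ and $\theta(x)\to0$ as $x\to\infty$. So the multiplier is bounded and nonnegative, and it vanishes at infinity if $\ell>0$.

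In general, choose Lipschitz functions $\chi_i$ on $\Gamma$ with $\sum\chi_i^2=1$ and with small supports. We arrange that near the support of $\chi_i$, in rotated coordinates, $\Gamma$ is a graph of slope at most $\eta$, $|n-e_d|\le\eta$, and $|\bh/h_i-e_d|\le\eta$ for some constant $h_i>0$. Let $\Theta_i\rho\in L^2(\R^{d-1};\R^d)$ be $\chi_i\rho$ expressed in these coordinates, so that $\sum\|\Theta_i\rho\|^2\le\|\rho\|^2$.

In the $i$th chart, (\ref{eq:Ekernel}) times the area elements is a finite combination of the kernels in Lemma \ref{lem:comm}. Here $s+s'$ takes the place of $s$, and $\varpi(\varsigma)=\ell\,\omega(\varsigma/\ell)$ on $[0,\ell]$ with $\ell=\tau h_i$. The coefficients are products of a function of $x$ and a function of $y$, each within $C\eta$ of its value in the flat case. Let $M_i$ denote the multiplier (\ref{eq:symbol}) with this $\ell$. Lemma \ref{lem:comm} and the Cauchy--Schwarz inequality give
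$$\Big\|\sum_i\chi_i\cE_\tau^{s,s'}\chi_i-\sum_i\Theta_i^*M_i\Theta_i\Big\|\le C\eta,$$
with $C$ independent of the partition. We take $\cM=\sum\Theta_i^*M_i\Theta_i$. It is nonnegative, strongly continuous in $(\tau,s,s')\in[0,1]\times[0,s_0]^2$, and compact when $\tau>0$.

The remainder $\cW=\cE_\tau^{s,s'}-\sum\chi_i\cE_\tau^{s,s'}\chi_i$ has kernel (\ref{eq:Ekernel}) multiplied by $\frac12\sum(\chi_i(x)-\chi_i(y))^2$. By (\ref{eq:dist}), the kernel (\ref{eq:Ekernel}) is $O(|x-y|^{1-d})$ uniformly in the parameters, and it is jointly continuous for $x\ne y$. By Schur's test, $\cW$ is compact and norm continuous on the same closed parameter set.

Thus $\cE_\tau^{s,s'}$ is within $C\eta$ of $\cM+\cW$, uniformly in the parameters. Since $\eta$ is arbitrary, all the assertions follow.
\end{proof}

\section{Anchored string kernel representations}\label{sec:rep}

Let $\phi_j(x)=\nabla N(x-z_j)$. For $\rho\in L^2$ we represent the displacement in $\Omega$ as
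\begin{equation}\label{eq:rep}
u(x)=\int_\Gamma K(x-y;\tau\bh(y))\rho(y)\dd S(y)+\sum_{j=1}^m\langle\phi_j,\rho\rangle\,\phi_j(x).
\end{equation}
The finite sum is a completion in the spirit of Power and Miranda \cite{PM}. It is needed because a Stokes single layer cannot change the volume of a cavity. The associated boundary operator is
$$A_\tau\rho=A^S\rho+\beta\cE_\tau\rho+\sum_{j=1}^m\langle\phi_j,\rho\rangle\,\cT\phi_j,\qquad\text{and we put}\quad\cA_\tau=A_\tau+\Pi .$$
Note that $\cA_\tau=I+\mathcal C+\beta\cE_\tau$, where $\mathcal C$ is compact and depends on neither $\tau$ nor $\alpha$.

\begin{lemma}\label{lem:trace}
The field (\ref{eq:rep}) solves (\ref{eq:pde}) and is in $H^1$ of bounded subsets of $\Omega$. Its traction is $A_\tau\rho$, both as the $L^2$ limit of $n(x)\cdot\sigma[u](x-sn(x))$ and in the weak sense:
\begin{equation}\label{eq:weak}
\int_\Omega\sigma[u]:\nabla\psi\dd x=\langle A_\tau\rho,\psi\rangle\qquad(\psi\in C_c^\infty(\R^d;\R^d)).
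\end{equation}
In particular $\Pi A_\tau=0$. If $\tau>0$ and $\Gamma$ is $C^{1,\gamma}$, $0<\gamma<1$, then $A^S+\beta\cE_\tau-I$ is the integral operator with kernel
$$\Sigma(x,y)=n(x)\cdot\sigma[K](x-y;\tau\bh(y))=O(|x-y|^{1-d+\gamma}).$$
If $\Gamma$ is $C^{1,1}$ and $h$ is Lipschitz, then also $\nabla_y\Sigma=O(|x-y|^{1-d})$.
\end{lemma}
\begin{proof}
The normal limit is given by Theorems \ref{thm:classical} and \ref{thm:local} with $s'=0$. For $\tau=0$, (\ref{eq:weak}) is Green's identity. For the string term, move each source by $s'n(y)$. The resulting field is smooth on $\overline\Omega$ and has traction $\beta(\cE_\tau^{0,s'}-\cE_0^{0,s'})\rho$. By (\ref{eq:dist}), its gradient is dominated by $C\int_\Gamma|x-y|^{1-d}|\rho(y)|\dd S(y)$. This function is square integrable on bounded subsets of $\Omega$, by the Cauchy--Schwarz inequality, because $\int_\Gamma|x-y|^{1-d}\dd S(y)$ grows only logarithmically as $x\to\Gamma$. Letting $s'\to0$ gives (\ref{eq:weak}).

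For the kernel bounds put $r=x-y$. The term $n(x)\cdot T^S(r)$ contains the factor $n(x)\cdot r$. This is $O(|r|^{1+\gamma})$, and its tangential $y$-derivative is $O(|r|)$ in the $C^{1,1}$ case. Next write
$$n(x)\cdot U=(n(x)-n(y))\cdot U+n(y)\cdot U .$$
The first term obeys both bounds, since $U=O(|r|^{1-d})$ and $\nabla_yU=O(|r|^{-d})$. By the second formula in Lemma \ref{lem:cancel} and (\ref{eq:dist}), the second term is at most $C+C\int_0^1t^2(|r|+t)^{-d-1}\dd t$. Its $y$-derivative obeys the same estimate with exponent $-d-2$. These bounds suffice. The size bound also holds for (\ref{eq:Ekernel}), uniformly in $s$ and $s'$, so dominated convergence identifies the kernel of $\cE_\tau$.
\end{proof}

\subsection{Short strings and the incompressible limit}
The equation has a nondegenerate limit at $\tau=0$, for every $\alpha$.

\begin{lemma}\label{lem:zero}
Each $\cA_\tau$ is Fredholm of index zero, and $\cA_0$ is invertible.
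\end{lemma}
\begin{proof}
Since $\beta\le3$, Theorem \ref{thm:local} with $\eta=1/6$ writes $\cA_\tau$ as a coercive operator plus a compact one. So the index is zero.

Suppose $\cA_0\rho=0$. Then $\Pi\rho=0$ and $A_0\rho=0$, because $\Pi A_0=0$. We have $\int_\Gamma\rho=0$. For bounded $\Omega$ this follows from $\Pi\rho=0$. For unbounded $\Omega$ it follows from (\ref{eq:weak}) with $\psi$ constant on a large ball. Hence $\cS\rho=O(|x|^{1-d})$ at infinity, and Green's identity shows that $\sigma[u]=0$ in $\Omega$ and $u\in\cR$. Therefore
$$0=\langle\rho,u\rangle=\frac2\alpha\int_{\R^d\setminus\Gamma}\sigma[\cS\rho]:\nabla\cS\rho\dd x+\sum_j\langle\phi_j,\rho\rangle^2 .$$
Both terms are nonnegative, so $\cS\rho=0$ in $\R^d$ and every $\langle\phi_j,\rho\rangle$ vanishes. If $\alpha<1$, the jump relation gives $\rho=0$. If $\alpha=1$, the pressure of $\cS\rho$ is locally constant off $\Gamma$, and it vanishes in $\Omega$ and near infinity. So $\rho=c_jn$ on $\partial E_j$, and $\rho=0$ on the rest of $\Gamma$. Gauss's law gives $c_j=\langle\phi_j,\rho\rangle=0$.
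\end{proof}

The family $\cA_\tau$ is not norm continuous at $\tau=0$ when $\alpha<1$. The sign of $\cM_\tau$ compensates for this.

\begin{lemma}\label{lem:stable}
The set of $(\tau,\alpha)\in[0,1]\times(\alpha_*,1]$ for which $\cA_\tau$ is invertible is relatively open, and $\|\cA_\tau^{-1}\|$ is locally bounded on it.
\end{lemma}
\begin{proof}
Suppose this fails at a point where the operator $\cA$ is invertible. As the index is zero, there are parameters $(\tau_k,\alpha_k)$ tending to that point, with operators $\cA^{(k)}$, and unit vectors $g_k$ such that $(\cA^{(k)})^*g_k\to0$. We may assume $g_k\to g$ weakly. Since $\cA^{(k)}\to\cA$ strongly, $\cA^*g=0$, and so $g=0$. Hence $\mathcal Cg_k\to0$ and $\cW_{\tau_k}g_k\to0$. Taking $\eta=1/6$ again, we get $\liminf\langle\cA^{(k)}g_k,g_k\rangle\ge1/2$, which is a contradiction.
\end{proof}

\subsection{A local condition on the string length}
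The preceding argument does not say how short the strings must be. We now give a condition that involves only the geometry near each string. Its proof works with the adjoint operator.

Let $\alpha<1$, $g\in L^2$ and $w=\cD g$. In $E$ define
$$p=\frac{\dv w}{1-\alpha},\qquad B_{ij}=\partial_iw_j-\partial_jw_i,\qquad P_j(\cdot\,;v)=v_i\partial_vB_{ij}+\tfrac12|v|^2\partial_jp .$$
By (\ref{eq:divcurl}),
$$p(z)=-\langle g,\cT[\nabla N(\cdot-z)]\rangle,\qquad B_{ij}(z)=-\langle g,\cT[(e_j\partial_iN-e_i\partial_jN)(\cdot-z)]\rangle .$$
It follows that $\langle g,\cT[H(\cdot-z;v)a]\rangle=a\cdot P(z;v)$. For $x=y+sn(y)$ put
$$\Phi(x)=\int_0^1\omega(t)\,P\big(x+t\bh(y);\bh(y)\big)\dd t .$$
By Theorem \ref{thm:local}, $\Phi(y+sn(y))$ has a weak limit in $L^2$ as $s\to0$, which we also call $\Phi$. We then have
\begin{equation}\label{eq:adjoint}
\frac\alpha2A_1^*g=w-(1-\alpha)\Phi-\frac\alpha2\sum_jp(z_j)\phi_j\quad\text{on }\Gamma .
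\end{equation}
The same formula without $\Phi$ gives $\frac\alpha2A_0^*g$.

Write $F=(p,B)$, with $|F|^2=p^2+|B|^2$ and $|B|^2=\sum_{i<j}B_{ij}^2$. For a vector field $\psi$ write $D\psi=(\dv\psi,\ \partial_i\psi_j-\partial_j\psi_i)$, so that $F\cdot D\psi=p\dv\psi+B_{ij}\partial_i\psi_j$. The equation $Lw=0$ says that $\partial_iB_{ij}=-\partial_jp$, and $F$ is harmonic. Combining this with $\partial_iB_{jk}+\partial_jB_{ki}+\partial_kB_{ij}=0$, we obtain the key identity
\begin{equation}\label{eq:key}
DP(\cdot\,;v)=\partial_v^2F\qquad\text{for every constant vector }v .
\end{equation}
Thus the divergence and curl of a string integral reduce, up to geometric errors, to a one-dimensional convolution. The cubic profile makes that convolution positive.

\begin{lemma}\label{lem:profile}
Let $\omega(t)=t(1-t)^3$ and $k(t)=6(1-t)(1-2t)$. Then
$$\int_0^1\omega\,\psi''\dd t=\psi(0)-\int_0^1k\,\psi\dd t\qquad(\psi\in C^2[0,1]),$$
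and $\int_\R\int_0^1k(t)\,\psi(s)\cdot\psi(s+th)\dd t\dd s\ge0$ for all real $\psi\in L^2(\R)$ and $h>0$.
\end{lemma}
\begin{proof}
The identity follows by parts, since $k=-\omega''$. By Plancherel's theorem, the inequality follows if
$$\int_0^1k(t)\cos(tx)\dd t=6x^{-3}(3x+x\cos x-4\sin x)$$
is nonnegative for $x>0$. For $x\ge2$ this is clear. For $x\le2$, Taylor's theorem bounds the bracket below by $x^3/6-x^5/30\ge0$.
\end{proof}

Let $\Gamma$ be $C^{1,1}$. We say that $h$ is \emph{$\eps$-short} if it is Lipschitz, $|\nabla_\Gamma h|\le\eps$, and for each $y\in\Gamma$ the two open balls of radius $h(y)/\eps$ tangent to $\Gamma$ at $y$ are disjoint from $\Gamma$. A constant $h$ is $\eps$-short if it is at most $\eps$ times the reach of $\Gamma$. Another example is $\eps$ times the local feature size, that is, the distance to the medial axis of $\Gamma$.

\begin{theorem}\label{thm:energy}
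There is $\eps_0>0$, depending only on $d$, with the following property. If $\Gamma$ is $C^{1,1}$, $\omega$ is the cubic profile and $h$ is $\eps_0$-short, then $\cA_1$ is invertible for every $\alpha\in(\alpha_*,1]$.
\end{theorem}
\begin{proof}
For $\alpha=1$ we have $\cA_1=\cA_0$. So let $\alpha<1$, let $h$ be $\eps$-short with $\eps<1/4$, and suppose $\cA_1^*g=0$. We show that $F=0$ if $\eps$ is small. Then (\ref{eq:adjoint}) gives $\cA_0^*g=0$, and Lemma \ref{lem:zero} gives $g=0$.

By Lemma \ref{lem:trace} with $\gamma=3/4$, $g$ solves a weakly singular equation of the second kind with smooth data, so it is bounded. The same lemma gives
$$\int_\Gamma|\Sigma(x,y)-\Sigma(x,y')|\dd S(x)=O(|y-y'|^{3/4}).$$
Hence $g\in C^{0,3/4}\subset H^{1/2}(\Gamma)$. So $w$ has finite energy in $E$, with $w=O(|x|^{1-d})$ and $\nabla w=O(|x|^{-d})$ at infinity. In the rest of the proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(E)$, and $C$ depends only on $d$.

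Let $\delta=\dist(\cdot,\Gamma)$ and $q=\delta|\nabla F|+\delta^2|\nabla^2F|$. The field $B$ is harmonic and $\partial_jp=-\partial_iB_{ij}$. Interior estimates on Whitney cubes therefore give
\begin{equation}\label{eq:q}
\|q\|\le C\|B\| .
\end{equation}

\emph{Step 1: extension of $\Phi$.} Put $\ell=h/\eps$. The ball condition gives $|\nabla_\Gamma n|\le1/\ell$. It also shows that a point $x=y+sn(y)$ with $0<s<\ell(y)/2$ has $y$ as its unique nearest point on $\Gamma$, and that $x\mapsto y$ is $2$-Lipschitz on the set of such points. On this set $\delta=s$ and $\dd x=\mathcal J\dd s\dd S(y)$, where $C^{-1}\le\mathcal J\le C$ and $|\partial_s\mathcal J|\le C/\ell$. The same holds on the side of $\Omega$, so for bounded $\Omega$
\begin{equation}\label{eq:vol}
\int_\Gamma h\dd S\le C\eps|\Omega| .
\end{equation}
Regard $h$ and $\bh$ as functions of $x$ through $y$. Then $|\nabla\bh|\le4\eps$. Let $\chi=(1-4s/\ell)_+$, so that $|\nabla\chi|\le C\eps/h$, and let $\tilde\Phi=\chi^2\Phi$, extended by zero to $E$. On the support of $\chi$ define
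$$\bar q(x)=\int_0^1q(x+t\bh)\dd t,\qquad q^\sharp(x)=\int_s^{s+h}q(y+\varsigma n)\frac{\dd\varsigma}\varsigma .$$
By the inequalities of Minkowski and Hardy and by (\ref{eq:q}), both have $L^2$ norm at most $C\|B\|$. Since $\delta(x+t\bh)=s+th$, we have $|\Phi|\le Ch\bar q$. In $\nabla\tilde\Phi$, the terms in which the derivative falls on $\chi$ or on $\bh$ are bounded by $C\eps\bar q$. The remaining term is
$$\chi^2\int_0^1\omega(t)\,(\nabla P)(x+t\bh;\bh)\dd t ,$$
and it is bounded by $Cq^\sharp$. Hence $\tilde\Phi\in H^1(E)$, its trace is $\Phi$, and
\begin{equation}\label{eq:bound1}
(F,D\tilde\Phi)\le C\|F\|\,\|B\| .
\end{equation}
The bound $|\Phi|\le Ch\bar q$ and the Cauchy--Schwarz inequality also give
\begin{equation}\label{eq:L1}
\Big(\int_\Gamma|\Phi|\dd S\Big)^2\le C\|B\|^2\int_\Gamma h\dd S .
\end{equation}

\emph{Step 2: a sharp bound.} By (\ref{eq:key}) and Lemma \ref{lem:profile},
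$$D\tilde\Phi=\chi^2F-\chi^2\int_0^1k(t)F(x+t\bh)\dd t+O(\eps\bar q).$$
On a fixed normal line put $W=\chi\mathcal J^{1/2}$. Then $|W(s)-W(s+th)|\le C\eps$, and so
\begin{align*}
\int_0^{\ell/4}\!\!\int_0^1k(t)W(s)^2F(s)\cdot F(s+th)\dd t\dd s
&\ge\int_0^{\ell/4}\!\!\int_0^1k(t)\,(WF)(s)\cdot(WF)(s+th)\dd t\dd s\\
&\qquad-C\eps\int_0^{\ell/2}|F|^2\dd s .
\end{align*}
The double integral on the right is nonnegative by Lemma \ref{lem:profile}, applied to $WF$ extended by zero. We integrate over $\Gamma$ and use $\chi\le1$ and $\|B\|\le\|F\|$ to obtain
\begin{equation}\label{eq:bound2}
(F,D\tilde\Phi)\le(1+C\eps)\|F\|^2 .
\end{equation}

\emph{Step 3: the energy identity.} Let $g_0=-\frac\alpha2\Pi g\in\cR$. If $\Omega$ is bounded, let $\tilde g_0$ be $g_0$ times a smooth cutoff equal to $1$ on a ball containing $\overline\Omega$. Otherwise let $\tilde g_0=0$. Let $\tilde\phi_j$ be the convolution of $\phi_j$ with a narrow radial mollifier. Then $\tilde\phi_j=\phi_j$ on $\Gamma$, and $(F,D\tilde\phi_j)=-p(z_j)$ by the mean value property. By (\ref{eq:adjoint}), the field
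$$\psi=w-(1-\alpha)\tilde\Phi-\frac\alpha2\sum_jp(z_j)\tilde\phi_j-\tilde g_0$$
has zero trace on $\Gamma$. It decays like $w$, so the equation $\partial_iB_{ij}=-\partial_jp$ gives $(F,D\psi)=0$. That is,
\begin{equation}\label{eq:energy}
\alpha\|B\|^2+(1-\alpha)\|F\|^2+\frac\alpha2\sum_jp(z_j)^2=(1-\alpha)(F,D\tilde\Phi)+(F,D\tilde g_0).
\end{equation}

To bound the last term, suppose $\Omega$ is bounded, and let $Z_{ij}=\partial_i(g_0)_j$, a constant antisymmetric matrix. For any smooth $\zeta$ we have the null Lagrangian identity
$$\sigma[w]:\nabla\zeta=F\cdot D\zeta+2\,\partial_j\big(w_i\partial_i\zeta_j-w_j\dv\zeta\big).$$
Take $\zeta=\tilde g_0$. The left side then vanishes wherever the cutoff equals $1$. Since $G$ is a fundamental solution, Fubini's theorem shows that its integral is $\langle g,\cT g_0\rangle=0$. Hence $(F,D\tilde g_0)=2Z_{ij}\int_\Gamma w_in_j\dd S$. We substitute the boundary value of $w$. The terms $\phi_l$ contribute nothing, by the divergence theorem in $\Omega$ and the antisymmetry of $Z$. Using (\ref{eq:vol}) and (\ref{eq:L1}), we get
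$$(F,D\tilde g_0)\le-2|\Omega|\,|Z|^2+2(1-\alpha)|Z|\int_\Gamma|\Phi|\dd S\le C(1-\alpha)\,\eps\,\|B\|^2 .$$

Now divide (\ref{eq:energy}) by $1-\alpha$, and recall that $\alpha/(1-\alpha)\ge1/3$. For small $\eps$ we obtain
$$\tfrac14\|B\|^2+\|F\|^2\le(F,D\tilde\Phi).$$
With (\ref{eq:bound1}) this gives $\|F\|\le C\|B\|$. With (\ref{eq:bound2}) it gives $\|B\|^2\le C\eps\|F\|^2$. So $F=0$ once $\eps$ is below a constant depending only on $d$.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge2$, be a domain with compact $C^1$ boundary. Let $h$ be admissible, let $\omega$ be a profile, and let $\alpha_*<\alpha_0\le1$. For $f\in L^2$ and $0<\tau\le1$ consider the equation
\begin{equation}\label{eq:bie}
(A_\tau+\Pi)\rho=f .
\end{equation}
\begin{enumerate}[\upshape(i)]
\item Equation (\ref{eq:bie}) is a Fredholm equation of the second kind. If $\Pi f=0$, then every solution $\rho$ gives, through (\ref{eq:rep}), a solution of (\ref{eq:pde}--\ref{eq:bc}).
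\item There are $\tau_0>0$ and $C$ such that (\ref{eq:bie}) is uniquely solvable, and
$$\|A_\tau+\Pi\|+\|(A_\tau+\Pi)^{-1}\|\le C,$$
for all $0<\tau\le\tau_0$ and all $\alpha_0\le\alpha\le1$.
\item If $\Gamma$ is $C^{1,1}$, $\omega$ is the cubic profile and $h$ is $\eps_0$-short, with $\eps_0=\eps_0(d)$ as in Theorem \ref{thm:energy}, then {\upshape(ii)} holds with $\tau_0=1$.
\item For each $\alpha$, (\ref{eq:bie}) is uniquely solvable for all but finitely many $\tau\in(0,1]$.
\end{enumerate}
Whenever (\ref{eq:bie}) is uniquely solvable, $A_\tau$ has range $\cR^\perp$, and its nullspace has dimension exactly $\dim\cR$.
\end{theorem}
\begin{proof}
The operator $\cA_\tau-I$ is compact by Theorems \ref{thm:classical} and \ref{thm:local}. Since $\Pi A_\tau=0$, (\ref{eq:bie}) with $\Pi f=0$ implies $\Pi\rho=0$ and $A_\tau\rho=f$. With Lemma \ref{lem:trace}, this proves (i) and the last sentence.

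By Lemma \ref{lem:zero}, the operator is invertible on the compact set $\{0\}\times[\alpha_0,1]$. Lemma \ref{lem:stable} then gives (ii). If $h$ is $\eps_0$-short, so is $\tau h$. By Theorem \ref{thm:energy} the operator is then invertible on all of $[0,1]\times[\alpha_0,1]$, and Lemma \ref{lem:stable} gives (iii).

For (iv), put $V=\sigma[H(\cdot\,;\bh(y))]$ and write
$$U(r;\tau\bh)=T^0(r)-\int_0^\tau t\,V(r-t\bh)\dd t+\tau^2\int_0^1(t-\omega(t))\,V(r-t\tau\bh)\dd t .$$
In the difference $\cE_\tau-\cE_1$, the first integral contributes a bounded kernel, and the second contributes a kernel that is $O(|x-y|^{3/2-d})$. By (\ref{eq:dist}), both extend holomorphically in $\tau$ to a complex neighborhood of $(0,1]$, with the same bounds locally uniformly. So $\cA_\tau-I$ is a holomorphic family of compact operators there. By (ii) and the analytic Fredholm theorem, the exceptional values cannot accumulate in $[0,1]$.
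\end{proof}

\begin{remark}
By (\ref{eq:KB}), for $d=3$ the operator of \cite{HLR} differs from $A_1$, with the linear profile, by an operator with a bounded kernel. For $d=2$ it differs from $A^S$ in the same way. So the second-kind theorem of \cite{HLR} holds, for its own kernel, on $C^1$ boundaries and for continuous $h$.
\end{remark}

\begin{remark}\label{rem:sharp}
Exceptional values in (iv) do occur. Let $\Omega$ be the exterior of the unit ball in $\R^3$. Take the linear profile and a constant $h<2$, and let $w=x_3(-x_2,x_1,0)$. This field solves $Lw=0$, and by Somigliana's identity it equals $\cD g$ in the ball for some $g$. Here $p=0$ and $x_iB_{ij}=3w_j$, so $P(\cdot\,;\bh)=3h^2w(y)$ along the string at $y$. By (\ref{eq:adjoint}),
$$\frac\alpha2A_1^*g=\Big(1-\frac32(1-\alpha)h^2\Big)w .$$
This vanishes at an admissible length whenever $\alpha<5/6$.
\end{remark}

\section{Nullspaces of the unanchored equation}\label{sec:null}

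In this section $d=2$ or $3$, $\alpha<1$, and $\Gamma$ and $h$ are smooth, as in \cite{HLR}. Let $A^B_\tau$ be the traction operator of the representation $u_\rho=\int_\Gamma K^B(\cdot-y;\tau\bh(y))\rho(y)\dd S(y)$. It has index zero, and its range is orthogonal to $\cR$. For $d=3$, (\ref{eq:KB}) and (\ref{eq:adjoint}) give, with $w=\cD g$,
\begin{equation}\label{eq:adjB}
(A_\tau^B)^*g(y)=\lim_{s\to0}\int_0^{\tau h}\varsigma\Big[\frac2\alpha\partial_n^2w-2\beta P(\cdot\,;n)\Big]\big(y+(s+\varsigma)n\big)\dd\varsigma,\qquad n=n(y).
\end{equation}

\begin{theorem}\label{thm:cavity}
If $d=3$, then $\dim\ker A_\tau^B\ge\dim\cR+12m$. If $d=2$ and $\Omega$ is bounded, then $\dim\ker A_\tau^B\ge3+2m$. On every domain, and for every $k\ge0$, there is $c_k>0$ such that
$$\|(A_\tau^B+\mathcal F)^{-1}\|\ge c_k\,\tau^{1-d}$$
for all $0<\tau\le1$ and all $\mathcal F$ of rank at most $k$ for which the inverse exists.
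\end{theorem}
\begin{proof}
Let $d=3$. Let $\psi\in C_c^\infty(\R^3;\R^3)$ be affine near $\overline{E_j}$ and zero near the rest of $\overline E$, and put $I_\psi(u)=\int_\Omega u\cdot L\psi\dd x$. Then $I_\psi$ annihilates rigid motions, and $I_\psi(G(\cdot-z)a)=-a\cdot\psi(z)$. By (\ref{eq:KB}) and (\ref{eq:divcurl}), $u_\rho$ is a superposition of second $z$-derivatives of the fields $G(\cdot-z)a$ with $z\in\overline E$. Hence $I_\psi(u_\rho)=0$.

Let $\mathcal X$ be the $12m$-dimensional space spanned by the fields $G(\cdot-z_j)a$ and their first derivatives. The functionals $I_\psi$ separate the points of $\mathcal X$. If $u\in\mathcal X$ and $\cT u=A_\tau^B\rho$, then $u-u_\rho\in\cR$, so all $I_\psi(u)$ vanish and $u=0$. Since $\cT\mathcal X\perp\cR$, the range has codimension at least $\dim\cR+12m$.

For $d=2$, take $\psi$ constant near $\overline{E_j}$, and use $I_\psi(u)=\int_\Omega\sigma[u]:\nabla\psi\dd x$. This vanishes on $u_\rho$, because the two Stokeslets of each string lie in the same component of $\overline E$. The argument then applies to the span of the fields $G(\cdot-z_j)a$.

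For the last assertion, fix a $(k+1)$-dimensional space of smooth densities $g$. Their double layer potentials are smooth up to $\Gamma$. For $d=3$, (\ref{eq:adjB}) gives $\|(A_\tau^B)^*g\|\le C\tau^2\|g\|$ on this space. For $d=2$, $(A_\tau^B)^*g$ is twice the difference of the Stokes double layer at the two ends of the string, so it is $O(\tau)\|g\|$. Some nonzero $g$ in the space satisfies $\mathcal F^*g=0$, and the bound follows.
\end{proof}

For example, the field $x/|x|^3$ of a pressurized spherical cavity is never of the form $u_\rho$. The next result shows that cavities are not the only obstruction.

\begin{theorem}\label{thm:torus}
For each $\alpha\in(1/4,1)$ there are a smooth solid torus $\Omega\subset\R^3$ and a smooth admissible $h$ such that $\dim\ker A_1^B\ge7$. In particular, some equilibrated load lies outside the range of $A^B_1$.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to a scalar equation.} Let $\Omega$ be obtained by revolving a cross-section $Q$ about the $x_3$-axis, with $Q$ and $h$ symmetric under $x_3\mapsto-x_3$. Let $\varrho$ be the distance to the axis. Consider the fields $v(\varrho,x_3)e_\theta$ with $v$ odd in $x_3$. These are the axisymmetric fields that change sign under reflection in the meridian planes and in the plane $x_3=0$. They are divergence free and orthogonal to $\cR$.

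By Lemma \ref{lem:zero} and symmetry, $A_0^*$ is a bijection on the densities of this type. So for each continuous odd function $\mathsf g$ on $\partial Q$ there is such a density $g$ for which $w=\cD g=ve_\theta$ has boundary value $\mathsf g e_\theta$. The field $w$ is harmonic and decays. Hence $v$ is the classical solution of
\begin{equation}\label{eq:torsion}
v_{\varrho\varrho}+v_{33}+v_\varrho/\varrho-v/\varrho^2=0
\end{equation}
with data $\mathsf g$, and $|v|\le\max|\mathsf g|$. Along a string, $p=0$ and $n_iB_{ij}=(\partial_nv+n_\varrho v/\varrho)(e_\theta)_j$. So (\ref{eq:adjB}) gives $(A_1^B)^*g=2(\mathsf g-\Lambda v-\Lambda'v)e_\theta$, where, with $y'=y+hn$,
$$\Lambda v=v(y')-h\,\partial_nv(y'),\qquad\Lambda'v=\beta n_\varrho\int_0^h\Big[\frac v\varrho(y')-\frac v\varrho(y+\varsigma n)\Big]\dd\varsigma .$$
It suffices to find $\mathsf g\ne0$ with $\mathsf g=\Lambda v+\Lambda'v$.

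\emph{Step 2: a planar model.} Let $c=(0,3)$. Let $\Upsilon$ be the arc of points $c+2(\sin\vartheta,-\cos\vartheta)$ with $\pi/4-\vartheta_0\le\vartheta\le\pi/4$, and let $a$ and $b$ be its left and right ends. Define a planar domain $Q_\infty$, symmetric about the horizontal axis, as follows. The upper half of its boundary consists of the polygonal line through $(-1,0)$, $(-1,3)$, $c$, $(0,2)$, $a$, followed by $\Upsilon$ and the vertical segment from $b$ to the axis. For small $\vartheta_0$, the normal rays from the straight sides never return to $\overline{Q_\infty}$, and those from $\Upsilon$ first return at $c$. At the reentrant corners the normal turns by less than $\pi/2$.

Put $h=2-\delta$ on $\Upsilon$ and its mirror image, where $0<\delta\le1$, and put $h=h_\infty$ on the other sides. Let $\mathbb P$ denote bounded harmonic extension to the exterior of $Q_\infty$. We compute the Leray--Schauder index of $I-\Lambda\mathbb P$ on bounded odd functions. An odd bounded harmonic function is $O(1/|x|)$ at infinity. Hence the part of $\Lambda\mathbb P$ on the straight sides has norm $O(1/h_\infty)$. We discard it for now. The index can then be computed on functions supported on the two arcs, and we call the resulting operator $T_\delta$.

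For $\delta=1$, the tips stay a fixed distance from the boundary, and the harmonic measure of the arcs tends to zero with $\vartheta_0$. Fix $\vartheta_0$ so that $\|T_1\|<1$. The index of $I-T_1$ is then $+1$.

Next let $\delta\to0$. The exterior angle at $c$ is $3\pi/2$. In polar coordinates $(t,\varphi)$ at $c$, with $\varphi$ measured from the vertical side,
$$\mathbb P\mathsf g=l(\mathsf g)\,t^{2/3}\sin(2\varphi/3)+O(t^{4/3}\|\mathsf g\|_\infty),$$
and the expansion may be differentiated. By the maximum principle in the upper half-plane and Hopf's lemma, $l(\mathsf g)>0$ if $\mathsf g>0$ on $\Upsilon$. The strings from $\Upsilon$ point at $c$, so in operator norm
$$T_\delta\,\mathsf g=\tfrac43\,\delta^{-1/3}\,l(\mathsf g)\sin(2\vartheta/3)+O(\delta^{1/3}).$$
The leading term has rank one, and its nonzero eigenvalue tends to $+\infty$. The identity minus this term therefore has index $-1$ and a uniformly bounded inverse. So $I-T_{\delta_0}$ is invertible with index $-1$ for some small $\delta_0$. Finally, fix $h_\infty$ so large that restoring the discarded part changes neither of the two indices.

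\emph{Step 3: smoothing.} Form $Q_j$ by rounding the corners of $Q_\infty$ symmetrically within distance $1/j$, so that the normal turns monotonically at each. For $\delta\in[\delta_0,1]$ choose smooth symmetric lengths $h_{j,\delta}$, continuous in $\delta$. They are to equal a small fixed constant on the rounded parts, to equal the model length at distance more than $2/j$ from the corners, and to lie between these two values elsewhere. Revolve $Q_j$ about a vertical axis at distance $j$. For large $j$ the lengths are admissible, and all tips lie in a fixed symmetric compact set $X$ disjoint from $\overline{Q_\infty}$.

Let $\mathbb P_j$ be the solution operator of (\ref{eq:torsion}) for this torus. Then $\|\Lambda'\mathbb P_j\|=O(1/j)$ in the sup norm. Regard $\Lambda$ as acting on continuous triples on $X$ that have the symmetry of $(v,\nabla v)$ for odd $v$, and let $\mathbb P_j$ take values in this space by restriction. A nonzero fixed point of
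$$\mathcal N_{j,\delta}=\mathbb P_j(I-\Lambda'\mathbb P_j)^{-1}\Lambda$$
gives the required $\mathsf g$. By interior estimates, these operators map the unit ball into one compact set, and they depend continuously on $\delta$.

For fixed $\delta$ they converge strongly, as $j\to\infty$, to the model operator $\mathbb P\Lambda$. Indeed, the boundary data are bounded and converge locally uniformly away from the corners, and (\ref{eq:torsion}) tends locally to Laplace's equation. By barriers, every limit of the solutions takes the model data away from the corners. A bounded harmonic function is determined by these data.

The operators $I-\mathbb P\Lambda$ and $I-\Lambda\mathbb P$ have the same index. For $\delta\in\{\delta_0,1\}$ and large $j$, no operator on the segment from $\mathcal N_{j,\delta}$ to $\mathbb P\Lambda$ has a nonzero fixed point. Otherwise, by compactness, $\mathbb P\Lambda$ would have one. So $I-\mathcal N_{j,\delta}$ has index $-1$ at $\delta_0$ and $+1$ at $1$. It must be singular for some $\delta$ in between.
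\end{proof}

\section{Conclusion}

Keeping the point force in a string kernel gives a second-kind equation for the traction problem that is uniquely solvable on every $C^1$ domain, provided the strings are short. Its condition number stays bounded as the strings shrink and as the material becomes incompressible. For the original kernel, both solvability and uniform conditioning can fail.

Some questions remain. We have not computed the constant $\eps_0$. Remark \ref{rem:sharp} shows that a restriction on the length is needed for the linear profile, but we do not know whether the cubic profile has any exceptional admissible lengths. Finally, our results concern the continuous equation, and we have not studied its discretization.

\end{document}
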